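\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of Fourier integrability for\\ random Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the random Bernoulli convolution
\[
  \mu_\omega=\mathop{\circledast}_{j=1}^{\infty}\left(\frac{\delta_0+\delta_{\lambda_1\cdots\lambda_j}}{2}\right),
\]
where the ratios $\omega=(\lambda_j)$ are independent and uniformly distributed on a closed subinterval of $(0,1)$. Baker, Koivusalo, Troscheit and Zhang proved that $\widehat\mu_\omega$ is almost surely integrable when $\exp\E(\log\lambda_1)>2/\pi$. We give a self-contained proof of their theorem in less than a page, by dividing each factor of $|\widehat\mu_\omega|$ by its conditional mean. Their theorem on polynomial Fourier decay follows from the same estimate in a few more lines.
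\end{abstract}

\section{Introduction}

For $\lambda\in(0,1)$, the \emph{Bernoulli convolution} $\nu_\lambda$ is the law of $\sum_j\pm\lambda^j$ with independent fair signs. Its regularity depends delicately on the arithmetic of $\lambda$. In the range $1/2<\lambda<1$, Erd\H{o}s \cite{Erdos} found that reciprocals of Pisot numbers give singular measures, whereas by a theorem of Solomyak \cite{Solomyak} almost every parameter gives an absolutely continuous one. This note concerns the variant in which a new contraction ratio is drawn at random at each step.

We first fix notation and recall what is known. Let $W=[\lambda_{\min},\lambda_{\max}]\subset(0,1)$ be an interval of length $|W|>0$, and let $\omega=(\lambda_j)_{j\ge1}$ be a sequence of independent random variables, each uniform on $W$. Write
\[
  P_0=1,\qquad P_j=\lambda_1\cdots\lambda_j,\qquad \lambda_g=\exp\E(\log\lambda_1).
\]
For fixed $\omega$, the \emph{random Bernoulli convolution} $\mu_\omega$ is the law of $\sum_{j\ge1}a_jP_j$, where the digits $a_j$ are independent and uniform on $\{0,1\}$. We denote its support by $\Lambda_\omega$ and its Fourier transform by
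\[
  \widehat\mu_\omega(\xi)=\int e^{-2\pi i\xi x}\,d\mu_\omega(x).
\]
Expectations and almost sure statements always refer to $\omega$.

Peres, Simon and Solomyak \cite[Section 2.2]{PSS}, using a method of Kahane and Salem \cite{KS}, showed that $\mu_\omega$ almost surely has an $L^2$ density if $\lambda_g>1/2$, and a continuous density if $\lambda_g>1/\sqrt2$.\footnote{For two equally likely digits their condition reads $\log2>2|\log\lambda_g|$. In \cite{BKTZ} the threshold is quoted as $e^{1/2}/2$.} Baker, Koivusalo, Troscheit and Zhang lowered the second threshold to $2/\pi$. Our purpose is to give a short proof of their main result, which is the following.

\begin{theorem}[{\cite[Theorem 1]{BKTZ}}]\label{thm:L1}
Suppose that $\lambda_g>2/\pi$. Then, for almost every $\omega$, the function $\widehat\mu_\omega$ belongs to $L^1(\R)$.
\end{theorem}

By Fourier inversion, a probability measure with integrable Fourier transform has a continuous density \cite[Theorem 3.4]{Mattila}. Such a density is positive on some open interval, so Theorem~\ref{thm:L1} has a geometric consequence.

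\begin{theorem}[{\cite[Theorem 2]{BKTZ}}]\label{thm:interior}
Suppose that $\lambda_g>2/\pi$. Then, for almost every $\omega$, the measure $\mu_\omega$ has a continuous density and $\Lambda_\omega$ contains an interval.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:L1} that we know is the one in \cite{BKTZ}. It restricts to events on which the products $P_j$ behave typically, splits the frequencies into geometric blocks, and truncates the cosine product for $|\widehat\mu_\omega|$ on each block. It then partitions the parameter space according to the approximate value of every cosine, bounds the probability of each cell by counting intervals, and obtains $2/\pi$ from a limit of Riemann sums.

We keep the basic ingredients of that proof: a first moment estimate, the law of large numbers, and the fact that, given the earlier ratios, the phase $\xi P_j$ is nearly uniform modulo one when $\xi P_{j-1}$ is large. The difference is that we divide each cosine by its conditional mean. The normalised product has expectation exactly one, so it needs no estimate. The product of the conditional means is bounded in one line, for each $\omega$ separately. As a result we decompose neither the probability space nor the frequency axis, and $2/\pi$ enters directly as the mean value of $|\cos|$.

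The normalisation itself is a standard device in probability, namely the multiplicative form of the Doob decomposition. Averaging powers of cosines over random parameters, one scale at a time, goes back to Salem \cite{Salem}. A recent instance, in a model where the factors are independent, is due to Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite{ABRS}.

Our argument applies without change to powers of $|\widehat\mu_\omega|$. It therefore also gives the remaining theorem of \cite{BKTZ}, which is proved there by an Erd\H{o}s--Kahane argument and needs no assumption on $\lambda_g$.

\begin{theorem}[{\cite[Theorem 3]{BKTZ}}]\label{thm:decay}
There is an exponent $\rho>0$, depending only on $W$, such that $\sup_{\xi\in\R}|\xi|^{\rho}|\widehat\mu_\omega(\xi)|<\infty$ for almost every $\omega$.
\end{theorem}

Section~\ref{sec:L1} contains the whole proof of Theorem~\ref{thm:L1}, followed by a remark extending it to other distributions of the ratios. Theorem~\ref{thm:decay} is deduced in Section~\ref{sec:decay}.

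\section{Proof of Theorem~\ref{thm:L1}}\label{sec:L1}

Since the digits $a_j$ are independent,
\begin{equation}\label{eq:product}
  |\widehat\mu_\omega(\xi)|=\prod_{j=1}^\infty\left|\frac{1+e^{-2\pi i\xi P_j}}{2}\right|=\prod_{j=1}^\infty|\cos(\pi\xi P_j)|.
\end{equation}
We carry along an exponent $p\ge1$ for use in Section~\ref{sec:decay}; Theorem~\ref{thm:L1} needs only $p=1$. For $t>0$ put
\[
  \varphi(t)=\E|\cos(\pi t\lambda_1)|^p,\qquad m_p=\int_0^1|\cos(\pi x)|^p\,dx.
\]
Thus $\varphi(t)$ is the average of the $1$-periodic function $|\cos(\pi x)|^p$ over the interval $tW$. This interval consists of $\lfloor t|W|\rfloor$ full periods and a remainder of length less than one, so
\begin{equation}\label{eq:phi}
  0<\varphi(t)\le1\qquad\text{and}\qquad\varphi(t)\le m_p+\frac1{t|W|}.
\end{equation}

\begin{lemma}\label{lem:moment}
Let $p\ge1$ and $s>0$ satisfy $m_p<\lambda_g^s$. Then there are a constant $T>0$ and an almost surely finite random variable $K\ge1$ such that
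\[
  \E\left(K^{-1}|\widehat\mu_\omega(\xi)|^p\right)\le(T/\xi)^s\qquad\text{for all }\xi>0.
\]
\end{lemma}

\begin{proof}
Fix $q$ with $m_p<q<\lambda_g^s$. By \eqref{eq:phi} there is $T>0$ such that $\varphi(t)\le q$ for all $t\ge T$. The strong law of large numbers gives $P_j^{1/j}\to\lambda_g$ almost surely, so
\[
  K:=\sup_{j\ge0}\,q^jP_j^{-s}
\]
is almost surely finite. The term $j=0$ shows that $K\ge1$.

Given $\xi>0$, choose $n\ge1$ with $\xi\lambda_{\max}^n<T$, and set
\[
  M_n:=\prod_{j=1}^n\frac{|\cos(\pi\xi P_j)|^p}{\varphi(\xi P_{j-1})}.
\]
As $P_j=P_{j-1}\lambda_j$, the $j$th factor has mean one when $\lambda_1,\dots,\lambda_{j-1}$ are held fixed. Integrating out $\lambda_n,\dots,\lambda_1$ in turn gives $\E M_n=1$.

Let $N=N(\omega,\xi)\ge0$ be the first index with $\xi P_N<T$, so that $N\le n$. The first $N$ denominators in $M_n$ are at most $q$, and the others are at most $1$. Hence, by \eqref{eq:product},
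\begin{equation}\label{eq:chain}
  |\widehat\mu_\omega(\xi)|^p\le M_n\prod_{j=1}^n\varphi(\xi P_{j-1})\le M_n\,q^N\le M_n\,KP_N^s\le M_n\,K\,(T/\xi)^s.
\end{equation}
Divide by $K$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Since $m_1=2/\pi<\lambda_g$, we can choose $s>1$ with $m_1<\lambda_g^s$. By Lemma~\ref{lem:moment} with $p=1$ and Tonelli's theorem,
\[
  \E\left(K^{-1}\int_1^\infty|\widehat\mu_\omega(\xi)|\,d\xi\right)\le\int_1^\infty(T/\xi)^s\,d\xi<\infty.
\]
As $K$ is almost surely finite, so is $\int_1^\infty|\widehat\mu_\omega(\xi)|\,d\xi$. The function $|\widehat\mu_\omega|$ is even and bounded by $1$, and the theorem follows.
\end{proof}

\begin{remark}
Lemma~\ref{lem:moment} holds whenever the $\lambda_j$ are independent with a common absolutely continuous law on $(0,\infty)$ such that $\E|\log\lambda_1|<\infty$ and $\lambda_g<1$. Hence so do Theorems~\ref{thm:L1} and~\ref{thm:interior}, with the same threshold $2/\pi$. This includes the case $\lambda_{\max}>1$ mentioned in \cite{BKTZ}.

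Indeed, $\sum_jP_j<\infty$ almost surely, so $\mu_\omega$ is defined, and only two steps of the proof change. First, the last inequality in \eqref{eq:phi} is replaced by $\lim_{t\to\infty}\varphi(t)=m_p$. To see this, note that the Riemann--Lebesgue lemma gives $\E f(t\lambda_1)\to\int_0^1f$ for trigonometric polynomials $f$ of period one, and uniform approximation extends this to $f(x)=|\cos(\pi x)|^p$. Second, $N$ is almost surely finite but may be unbounded. Since \eqref{eq:chain} holds for all $n\ge N$, we have $|\widehat\mu_\omega(\xi)|^p\le K(T/\xi)^s\liminf_nM_n$, and $\E(\liminf_nM_n)\le1$ by Fatou's lemma.
\end{remark}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

We apply Lemma~\ref{lem:moment} with $p$ large. Passing from high moments to pointwise decay is a classical idea of Salem and Kahane; compare \cite[Lemma 6]{Ekstrom}.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
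By dominated convergence $m_p\to0$ as $p\to\infty$, so we can fix $p\ge1$ with $m_p<\lambda_g^3$. Lemma~\ref{lem:moment} with $s=3$ and Tonelli's theorem give
\[
  \E\left(K^{-1}\int_1^\infty t\,|\widehat\mu_\omega(t)|^p\,dt\right)\le T^3\int_1^\infty t^{-2}\,dt<\infty.
\]
Therefore $J_\omega:=\int_0^\infty t\,|\widehat\mu_\omega(t)|^p\,dt$ is almost surely finite.

Since $\Lambda_\omega\subset[0,(1-\lambda_{\max})^{-1}]$, the function $\widehat\mu_\omega$ is Lipschitz with constant $H=2\pi/(1-\lambda_{\max})$. Let $\xi>0$ and put $b=|\widehat\mu_\omega(\xi)|/2$. Then $|\widehat\mu_\omega|\ge b$ on $[\xi,\xi+b/H]$, so $J_\omega\ge\xi\,b^{p+1}/H$. Rearranging,
\[
  |\widehat\mu_\omega(\xi)|\le2(HJ_\omega)^{1/(p+1)}\,\xi^{-1/(p+1)}.
\]
As $|\widehat\mu_\omega|$ is even, the theorem holds with $\rho=1/(p+1)$.
\end{proof}

\end{document}
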